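\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title{\bf An Elementary Proof of Partial Regularity for Stationary Solutions to the Liouville Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Da Lio's theorem that, in dimension $3$, a stationary $W^{1,2}$ solution of $-\Delta u=e^u$ is smooth outside a closed set of Hausdorff dimension at most $1$. The proof rests on three test functions and a discrete Gronwall inequality. It works in every dimension $n\ge3$ and shows that the singular set is $\HH^{n-2}$-null.
\end{abstract}

\section{Introduction}

Whether a weak solution of a semilinear elliptic equation is smooth depends on the growth of the nonlinearity, on the dimension, and on the space in which the solution lies. In subcritical problems a bootstrap gives smoothness. In supercritical ones singularities may occur, and one tries to bound the size of the singular set. For variational equations this is usually done for \emph{stationary} solutions, whose rescaled energy often obeys a monotonicity formula. Smallness of the energy then passes from one ball to the smaller balls inside it; see \cite{E} for harmonic maps and \cite{P} for power nonlinearities.

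This note concerns the Liouville equation
\begin{equation}\label{liouville}
-\Delta u=e^u\quad\mbox{in }\Omega,
\end{equation}
where $\Omega\subseteq\R^n$ is open and $n\ge3$. By a weak solution we mean a function $u\in W^{1,2}(\Omega)$, with $e^u\in L^1(\Omega)$, that satisfies (\ref{liouville}) in the sense of distributions. The associated functional is $E(u)=\int_\Omega(\frac12|\nabla u|^2-e^u)$.

\begin{Definition}
We call a weak solution $u$ stationary when, for every $X\in C_c^\infty(\Omega,\R^n)$, the derivative of $t\mapsto E(u(\cdot+tX))$ vanishes at $t=0$.
\end{Definition}

After a change of variables, and with summation over repeated indices, this condition reads
\begin{equation}\label{stat}
\int_\Omega\Big[\partial_iu\,\partial_ku\,\partial_iX^k-\Big(\frac12|\nabla u|^2-e^u\Big)\operatorname{div}X\Big]=0 .
\end{equation}
When a radial field is inserted in (\ref{stat}), the term $e^u$ appears with the wrong sign for monotonicity. One learns only that, from one scale to the next smaller one, the rescaled Dirichlet energy increases by at most a multiple of the rescaled mass of $e^u$.

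We show that this is enough. Suppose that the averages of $u$ over balls of radius $\delta$ are nonpositive. Then at \emph{every} scale between $\delta$ and $1$ the mass of $e^u$ is at most $C/\log(1/\delta)$ times the Dirichlet energy, up to a summable error. There are about $\log(1/\delta)$ such scales, so the two logarithms cancel and the sum of all the masses is bounded independently of $\delta$. This sum controls the growth of the averages of $u$. If the average at scale $1$ is negative enough, the averages therefore remain nonpositive one scale below $\delta$, and we can continue by induction. The outcome is the following theorem.

\begin{Theorem}\label{main}
Let $n\ge3$ and let $u\in W^{1,2}(\Omega)$, with $e^u\in L^1(\Omega)$, be a stationary solution of (\ref{liouville}). Then $u$ is of class $C^\infty$ on an open set $\OO\subseteq\Omega$ with
$$\HH^{n-2}(\Omega\setminus\OO)=0 .$$
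In particular, for $n=3$ the Hausdorff dimension of $\Omega\setminus\OO$ is at most $1$.
\end{Theorem}

The singular set need not be empty, as $u(x)=\log(2(n-2)/|x|^2)$ on the unit ball shows.

The statement is known, and our contribution is the proof. The dimension bound for $n=3$ is the main theorem of Da Lio \cite{DL}. Da Lio and Hyder \cite{DH} streamlined her argument and obtained $\HH^1(\Omega\setminus\OO)=0$. Fu, Wang, Wang and Wu \cite{FWWW} recently treated all $n\ge3$. All three papers prove that the rescaled energy decays. To this end they subtract a harmonic function from $u$ and bound the Hessian of the remainder in $L^1$ by the $L\log L$ theory of singular integrals. In \cite{DL,DH} this is followed by the slicing lemma of Lin and Rivi\`ere \cite{LR} and by $L^{2,1}$--$L^{2,\infty}$ duality on two-dimensional spheres. In \cite{FWWW} it is followed by a compactness theorem for stress tensors, proved by blow-up and dimension reduction. We need the rescaled energy only to stay bounded, and use none of these tools.

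Several ingredients are borrowed. Splitting $\int e^u$ into three ranges of values comes from \cite[Section 2.1]{DL}, and testing the equation with a cut-off times $u^+$ appears in \cite[Section 2]{DH}. Lemma \ref{grad} is an integrated form of the radial identity in \cite{DL}. Controlling the superlevel sets of a function through a bound on its averages and an inequality like (\ref{poinc}) is a device used by Ledoux \cite{L}; it also enters \cite{FWWW}, where it is applied to gradients. An induction that uses all the preceding scales at once is familiar from \cite{CKN}. What appears to be new is the logarithmic gain in Lemma \ref{mass}, uniform over the scales above $\delta$, and its use in place of energy decay.

\section{Preliminary Estimates}

We write $B_r(x)$ for the open ball of centre $x$ and radius $r$, $B_r=B_r(0)$, and $t^+=\max\{t,0\}$. Lebesgue measure is denoted by $|\cdot|$ and $s$-dimensional Hausdorff measure by $\HH^s$. The letter $C$ stands for constants depending only on $n$. From now on $u$ is a stationary solution in $\Omega$. For $B_r(x)\subseteq\Omega$ we set
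$$
D(x,r)=r^{2-n}\int_{B_r(x)}|\nabla u|^2,\qquad M(x,r)=r^{2-n}\int_{B_r(x)}e^u,
$$
$$
u_r(x)=\frac1{|B_r|}\int_{B_r(x)}u .
$$
Theorem \ref{main} will be deduced from the following pointwise bound.

\begin{Theorem}\label{eps}
There is $\eta=\eta(n)\in(0,1]$ such that every stationary solution in $B_3$ with
\begin{equation}\label{small}
\int_{B_3}\big(|\nabla u|^2+e^u\big)\le\eta
\end{equation}
satisfies $u\le0$ almost everywhere in $B_1$.
\end{Theorem}

We shall use three routine facts. First, (\ref{stat}) holds for Lipschitz fields $X$ with compact support in $\Omega$, by mollification and dominated convergence.

Second, if $\psi\in W^{1,2}(\Omega)$ is nonnegative and has compact support in $\Omega$, then
\begin{equation}\label{test}
\int_\Omega e^u\psi\le\int_\Omega\nabla u\cdot\nabla\psi ,\qquad\mbox{with equality if $\psi$ is bounded.}
\end{equation}
To see this, test (\ref{liouville}) with mollifications of $\psi$ and use Fatou's lemma, or dominated convergence in the bounded case.

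Third, if $\overline{B_{s+\delta}(x)}\subset\Omega$, then
\begin{equation}\label{poinc}
\int_{B_s(x)}|u-u_\delta|^2\le\delta^2\int_{B_{s+\delta}(x)}|\nabla u|^2 .
\end{equation}
Indeed, a smooth function $v$ satisfies $|v(y+h)-v(y)|^2\le\delta^2\int_0^1|\nabla v(y+th)|^2dt$ for $h\in B_\delta$. Averaging in $h$ and integrating over $y\in B_s(x)$ gives (\ref{poinc}) for $v$, and the general case follows by density.

\subsection{Estimate of $e^u$}

In the next lemma the coefficient of $D$ is governed by $\delta$, however large $r$ is compared with $\delta$.

\begin{Lemma}\label{mass}
Let $\overline{B_{4r}(x)}\subset\Omega$ and $0<\delta\le r<1$. If $u_\delta\le0$ on $B_{2r}(x)$, then
$$
M(x,r)\le C\Big(r^2+\frac{D(x,4r)}{\log(1/\delta)}\Big).
$$
\end{Lemma}

\begin{proof}
Take $x=0$ and put $I=\int_{B_{4r}}|\nabla u|^2$. On $B_{2r}$ the hypothesis gives $u^+\le|u-u_\delta|$, so by (\ref{poinc})
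\begin{equation}\label{a}
\int_{B_{2r}}(u^+)^2\le\delta^2I .
\end{equation}
Let $\zeta(y)=\min\{1,(2-|y|/r)^+\}$. By (\ref{test}) with $\psi=\zeta u^+$, the Cauchy--Schwarz inequality and (\ref{a}),
\begin{equation}\label{b}
\int_{B_r}u^+e^u\le\int_{B_{2r}}|\nabla u|^2+\frac1r\int_{B_{2r}}u^+|\nabla u|\le I+\frac\delta r\,I\le2I .
\end{equation}
For $\lambda>0$ and $t\in\R$ we have
$$
e^t\le e+e^\lambda(t^+)^2+\frac1\lambda\,t^+e^t ,
$$
since the three terms cover the cases $t\le1$, $1<t\le\lambda$ and $t>\lambda$ respectively. We put $t=u$ and $\lambda=\log(1/\delta)$, and integrate over $B_r$. As $e^\lambda\delta^2=e^{-\lambda}\le1/\lambda$, estimates (\ref{a}) and (\ref{b}) give
$$
\int_{B_r}e^u\le e|B_r|+\frac{3I}\lambda .
$$
It remains to multiply by $r^{2-n}$.
\end{proof}

\subsection{Estimate of $\nabla u$}

Stationarity is used only here.

\begin{Lemma}\label{grad}
If $\overline{B_{4r}(x)}\subset\Omega$, then $D(x,r)\le D(x,4r)+C\,M(x,4r)$.
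\end{Lemma}

\begin{proof}
Take $x=0$ and write $\rho=|y|$. We insert in (\ref{stat}) the Lipschitz field $X(y)=\phi(\rho)\,y$, where
$$
\phi(\rho)=\big(\max\{\rho,r\}^{2-n}-(4r)^{2-n}\big)^+ .
$$
Since $\partial_iX^k=\phi\,\delta_{ik}+\phi'y_iy_k/\rho$, this gives
$$
\frac12\int\big((n-2)\phi+\rho\phi'\big)|\nabla u|^2=n\int\phi\,e^u+\int\rho\phi'\big(|\partial_\rho u|^2+e^u\big).
$$
Almost everywhere,
$$(n-2)\phi+\rho\phi'=(n-2)\big(r^{2-n}\mathbf 1_{B_r}-(4r)^{2-n}\mathbf 1_{B_{4r}}\big),$$
so the left-hand side equals $\frac{n-2}2\,(D(0,r)-D(0,4r))$. The right-hand side is at most $n4^{n-2}M(0,4r)$, because $\phi'\le0$ and $\phi\le r^{2-n}\mathbf 1_{B_{4r}}$.
\end{proof}

\section{Proofs of Theorem \ref{eps} and Theorem \ref{main}}

The averages of $u$ obey the same inequality as $D$.

\begin{Lemma}\label{mean}
If $\overline{B_{4r}(x)}\subset\Omega$, then $u_r(x)\le u_{4r}(x)+C\,M(x,4r)$.
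\end{Lemma}

\begin{proof}
Take $x=0$. We have
$$
u_r(0)-u_{4r}(0)=\int_r^{4r}\frac1{s|B_s|}\Big(-\int_{B_s}y\cdot\nabla u\,dy\Big)ds .
$$
For smooth functions this follows by differentiating $|B_1|^{-1}\int_{B_1}u(sz)\,dz$ in $s$, and it extends to $W^{1,2}$ by density. By the equality case of (\ref{test}) with $\psi=\frac12(s^2-|y|^2)^+$, the term in parentheses equals $\int e^u\psi$, which is at most $\frac{s^2}2\int_{B_{4r}}e^u$. Integrating in $s$ gives the claim.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{eps}]
Fix a constant $C=C(n)\ge1$ for which Lemmas \ref{mass}, \ref{grad} and \ref{mean} all hold, and set
$$
K=2Ce^{3C^2},\qquad \eta=\min\{1,|B_1|e^{-K}\},\qquad r_j=4^{-j}.
$$
We prove by induction that, for every integer $k\ge1$,
\begin{equation}\tag{$P_k$}
u_{r_k}\le0\quad\mbox{on }B_{1+1/k} .
\end{equation}
The theorem then follows from Lebesgue's differentiation theorem.

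Let $N\ge0$ and assume $(P_k)$ for $1\le k\le N$. (For $N=0$ nothing is assumed and Step 1 is empty.) Fix $x\in B_{1+1/(N+1)}$, and write $D_j=D(x,r_j)$ and $M_j=M(x,r_j)$. Since $\overline{B_1(x)}\subset B_3$, assumption (\ref{small}) gives $D_0+M_0\le\eta\le1$. We must show that $u_{r_{N+1}}(x)\le0$.

\medskip
{\bf Step 1.} \emph{The mass at each scale.} Given $1\le j\le N$, let $k=\min\{N,2^{j-1}\}$. Then $j\le k\le N$ and
$$
\frac1k-\frac1{N+1}\ge\frac1{k(k+1)}\ge\frac1{2k^2}\ge2r_j .
$$
Hence $B_{2r_j}(x)\subseteq B_{1+1/k}$. By $(P_k)$ we may apply Lemma \ref{mass} with $r=r_j$ and $\delta=r_k$. Both $r_j^2$ and $1/\log(1/r_k)\le1/k$ are bounded by $\varepsilon_j:=2^{1-j}+1/N$, so
\begin{equation}\label{step1}
M_j\le C\varepsilon_j(1+D_{j-1})\quad\mbox{for }1\le j\le N,\qquad\mbox{and}\qquad\sum_{j=1}^N\varepsilon_j\le3 .
\end{equation}

\medskip
{\bf Step 2.} \emph{The sum of the masses.} Put $S_j=1+D_0+M_0+\dots+M_j$. Iterating Lemma \ref{grad} gives $1+D_{j-1}\le CS_{j-1}$. By (\ref{step1}),
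$$
S_j=S_{j-1}+M_j\le(1+C^2\varepsilon_j)\,S_{j-1}\quad\mbox{for }1\le j\le N .
$$
Multiplying these inequalities, we get $S_N\le e^{3C^2}S_0\le2e^{3C^2}$.

\medskip
{\bf Step 3.} \emph{The next average.} Jensen's inequality gives
$$u_1(x)\le\log\frac{M_0}{|B_1|}\le\log\frac{\eta}{|B_1|}\le-K .$$
Applying Lemma \ref{mean} with $r=r_1,\dots,r_{N+1}$, and then Step 2, we obtain
$$
u_{r_{N+1}}(x)\le u_1(x)+C(M_0+\dots+M_N)\le-K+CS_N\le0 .
$$
This proves $(P_{N+1})$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $\OO$ be the largest open subset of $\Omega$ on which $u$ has a smooth representative. Let $f=|\nabla u|^2+e^u$, extended by zero outside $\Omega$, so that $f\in L^1(\R^n)$. Suppose that $x_0\in\Omega$ and that $r^{2-n}\int_{B_r(x_0)}f\to0$ as $r\to0$. For small $r$, the function
$$\tilde u(y)=u(x_0+ry)+2\log r$$
is a stationary solution in $B_3$, and
$$
\int_{B_3}\big(|\nabla\tilde u|^2+e^{\tilde u}\big)=r^{2-n}\int_{B_{3r}(x_0)}f\le\eta .
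$$
By Theorem \ref{eps}, $0\le-\Delta u=e^u\le r^{-2}$ in $B_r(x_0)$. A function with bounded Laplacian is locally $C^{1,\alpha}$ for $\alpha<1$, and the Schauder bootstrap then shows that $u$ is smooth in $B_r(x_0)$ (see \cite{GT}). Thus $x_0\in\OO$, and we have shown that
$$
\Omega\setminus\OO\subseteq\Big\{x\in\R^n:\ \limsup_{r\to0}\,r^{2-n}\int_{B_r(x)}f>0\Big\}.
$$
Finally we use a standard consequence of Vitali's covering theorem \cite[Section 2.4.3]{EG}: if $f\in L^1_{\rm loc}(\R^n)$ and $0\le s<n$, then the set of points $x$ with $\limsup_{r\to0}r^{-s}\int_{B_r(x)}|f|>0$ is $\HH^s$-null. Taking $s=n-2$ gives $\HH^{n-2}(\Omega\setminus\OO)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier--Stokes equations}, Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{DL} F. Da Lio, \emph{Partial regularity for stationary solutions to Liouville-type equation in dimension 3}, Comm. Partial Differential Equations 33 (2008); arXiv:0802.1597.

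\bibitem{DH} F. Da Lio, A. Hyder, \emph{Blow-up analysis of stationary solutions to a Liouville-type equation in 3-D}, Commun. Contemp. Math. (2025); arXiv:2303.04464.

\bibitem{E} L. C. Evans, \emph{Partial regularity for stationary harmonic maps into spheres}, Arch. Rational Mech. Anal. 116 (1991), 101--113.

\bibitem{EG} L. C. Evans, R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{FWWW} H. Fu, K. Wang, W. Wang, K. Wu, \emph{Small-energy regularity for stationary weak solutions of the Liouville equation}, preprint (2026), arXiv:2609.26026.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{L} M. Ledoux, \emph{On improved Sobolev embedding theorems}, Math. Res. Lett. 10 (2003), 659--669.

\bibitem{LR} F.-H. Lin, T. Rivi\`ere, \emph{A quantization property for static Ginzburg--Landau vortices}, Comm. Pure Appl. Math. 54 (2001), 206--228.

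\bibitem{P} F. Pacard, \emph{Partial regularity for weak solutions of a nonlinear elliptic equation}, Manuscripta Math. 79 (1993), 161--172.

\end{thebibliography}
\end{document}
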